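\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}

\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\numberwithin{equation}{section}

\title[Universal beta-expansions]
{Universal beta-expansions:\\ an open dense set of bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\be\in(1,2)$. An expansion $x=\sum_{k\ge1}\e_k\be^{-k}$ with
$\e_k\in\{0,1\}$ is called universal if it contains every finite 0-1
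word. It is expected that all $x\in(0,\frac1{\be-1})$ have such an
expansion whenever $\be<\frac{1+\sqrt5}2$ is not a Pisot number.

We prove that this holds for every $\be$ in an open subset of
$(1,\frac{1+\sqrt5}2)$ which contains all the rationals of this
interval and whose complement has Hausdorff dimension zero. In
particular, the exceptional bases are nowhere dense. We obtain the
corresponding result for each alphabet $\{0,\dots,m\}$, up to its
generalised golden ratio. The main step is to control all linear
functionals of the digits of an arbitrary point, in a way which
survives a small change of the base.
\end{abstract}

\maketitle

\section{History of the problem and main results}\label{sec:intro}

The subject of this paper is the variety of representations which a
real number can have in a non-integer base (\cite{EJK, EK, S, ACS}).

Fix an integer $m\ge1$ and a base $\be\in(1,m+1)$. Every
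$x\in[0,\frac m{\be-1}]$ admits a {\em $\be$-expansion}
\[
x=\sum_{k=1}^\infty\e_k\be^{-k},\qquad \e_k\in\{0,1,\dots,m\}.
\]
Put
\[
G_{2k}=k+1,\qquad G_{2k+1}=\frac{k+1+\sqrt{k^2+6k+5}}2,
\]
so that $G_1$ is the golden ratio. For $\be>G_m$ some interior points
have a unique, periodic, expansion. When $m=1$, Allouche, Clarke and
Sidorov \cite{ACS} showed that the periods appear in the
Sharkovski\u{\i} order. For $\be<G_m$, on the contrary, each interior
point has uncountably many expansions; this is due to Erd\H os, Jo\'o
and Komornik \cite{EJK} for $m=1$ and to Baker \cite{Ba} in general.

One may ask whether, once the periodic unique expansions have gone,
there is any word left which the expansions of an interior point are
forced to avoid. An expansion is {\em universal} if it contains all
finite words over $\{0,\dots,m\}$. Sidorov \cite{S} proved (for $m=1$)
that almost every $x$ has one, whatever the base. We are concerned
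with {\em every} $x$, and we call $\be$ a {\em universal base} if each
$x\in(0,\frac m{\be-1})$ has a universal $\be$-expansion. Neither the
bases $\be\ge G_m$ nor the Pisot numbers are universal (see
Remark~\ref{rmk:obstr}), and no other obstruction is known.

Universal bases were first found by Erd\H os and Komornik \cite{EK}.
Let $L_m(\be)$ denote the upper limit of the gaps between consecutive
numbers of the form $\sum_{k=0}^n\e_k\be^k$, with $n\ge0$ and
$\e_k\in\{0,\dots,m\}$. Their argument shows that $\be$ is universal if
$L_m(\be)=0$. The latter holds

\begin{enumerate}
\item for $m=1$ and $\be\le2^{1/3}$, by Akiyama and Komornik \cite{AK},
who improved on the range $\be\le2^{1/4}$ (with one possible exception)
of \cite{EK};
\item for $\be<\sqrt{m+1}$ if $\be^2$ is not a Pisot number, by Feng
\cite{F};
\item for even $m$ and all non-Pisot $\be<G_m$, as one sees by
combining the main theorem of \cite{F} with the proof of
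\cite[Theorem~1.4~(ii)]{AK}.
\end{enumerate}

So the problem lies with odd $m$, and above all with $m=1$ and
$\sqrt2<\be<G_1$. Komornik conjectured that $L_1(\be)=0$ for all
non-Pisot $\be<G_1$; see \cite[Section~1]{F}, \cite[Section~7]{AK} and
also \cite{DJ}. As the set of Pisot numbers is closed \cite{Sa}, this
predicts that the universal bases form an open dense subset of
$(1,G_1)$. We are not aware, however, of any interval of universal
bases above $\sqrt2$ in the literature.

\begin{Def}
A base $\be$ is {\em separated} if there is $R>1$ such that, for
infinitely many $n$, we have $|P(\be)|\ge R^{-n}$ for all nonzero
polynomials $P$ of degree at most $n$ with coefficients in
$\{0,\pm1,\dots,\pm m\}$.
\end{Def}

By a theorem of Hochman \cite[Theorem~1.8]{H}, the bases which are not
separated form a set of Hausdorff dimension zero. An algebraic number
is separated unless it is a root of such a polynomial $P$, by
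Liouville's inequality. For instance, if $m=1$, then all rational bases
are separated.

Our main theorem is as follows.

\begin{thm}\label{thm:main}
Let $m\ge1$ and let $\be_0\in(1,G_m)$ be separated. Then all bases in
some neighbourhood of $\be_0$ are universal.
\end{thm}

\begin{cor}\label{cor:closure}
The set $E_m$ of non-universal bases in $(1,G_m)$ consists of
algebraic integers, and its closure has Hausdorff dimension zero. In
particular, $E_m$ is nowhere dense.
\end{cor}

\begin{rmk}
The point of the theorem is that no base near $\be_0$ is left out.
That $E_m$ is countable is the elementary part
(Corollary~\ref{cor:nonint}), and it leaves open the possibility that
$E_m$ is dense. The work goes into the algebraic integers with exact
overlaps which are as close as one likes to being Pisot, namely, the
Salem numbers and the numbers whose other conjugates barely leave the
unit disc. We do not prove that $E_m$ contains only Pisot numbers, nor
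that $L_m$ vanishes near $\be_0$; see Section~\ref{sec:final}.
\end{rmk}

Here is an application. Peres and Solomyak \cite{PS} asked for which
$\be$ the set
\[
A(\be)=\Bigl\{\sum_{k=0}^n a_k\be^k : n\ge0,\ a_k=\pm1\Bigr\}
\]
is dense in $\R$, and proved that it is dense for almost all
$\be\in(\sqrt2,2)$. It is also dense for all non-Pisot $\be\le\sqrt2$
\cite{AK}, whereas it is discrete for certain non-Pisot $\be<2$
\cite{BH}.

\begin{cor}\label{cor:PS}
The set $A(\be)$ is dense in $\R$ for all $\be\in(1,G_1)$ outside a
closed set of Hausdorff dimension zero.
\end{cor}

In Section~\ref{sec:proof} we derive these results from a statement
about steering the digits, Proposition~\ref{prop:steer}. That
proposition is proved in Section~\ref{sec:steer}, where the one deep
external ingredient, a theorem of Shmerkin \cite{Sh}, is used.

\section{Proof of the main theorem}\label{sec:proof}

From now on we subtract $m/2$ from all digits. Thus, the alphabet and
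the interval are
\[
D=\Bigl\{-\frac m2,-\frac m2+1,\dots,\frac m2\Bigr\},\qquad
I=I_\be=[-h,h],\quad h=\frac m{2(\be-1)}>\frac12.
\]
Let $I^\circ$ be the interior of $I$ and $I_0=[-\frac12,\frac12]$. For
a word $u=u_1\dots u_n$ with real entries put
\[
T_ux=\be^nx-\sum_{k=1}^nu_k\be^{n-k},\qquad f_u=T_u^{-1}.
\]
The {\em remainders} of an expansion $(\e_k)$ of $x$ are the points
$x_n=T_{\e_1\dots\e_n}x$, $n\ge0$. An expansion is {\em proper} if all
its remainders lie in $I^\circ$. Since $f_a(I^\circ)\subset I^\circ$ for
$a\in D$, the condition $T_ux\in I^\circ$ for $u\in D^n$ implies the
same condition for each prefix of $u$.

\begin{rmk}\label{rmk:obstr}
A universal expansion is proper and its remainders are dense in $I$.
If $\be$ is a Pisot number, then the possible remainders of $0$ lie in
$\frac12\mathbb Z[\be]$ and have bounded conjugates, so there are only
finitely many of them. If $\be\ge G_m$, then either $0$ (for even $m$)
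or $\frac1{2(\be+1)}$ (for odd $m$) has just one proper expansion, and
it is periodic. Hence such bases are not universal.
\end{rmk}

Put
\[
D'=\Bigl\{-\frac{m-1}2,\dots,\frac{m-1}2\Bigr\},\qquad
Y=[-y_0,y_0],\quad y_0=\frac12\max\{1,\be-m+1\}.
\]
The set $D'$ has $m$ elements, and $D'\pm\frac12\subset D$.

\begin{lemma}\label{lem:basic}
Let $\be<G_m$ and let $F\subset I^\circ$ be compact.
\begin{itemize}
\item[(a)] For all large $n$ and each $x\in F$ there is $u\in D^n$ with
$T_ux\in I_0$. If $F=I_0$, this holds for all $n\ge0$.
\item[(b)] For all large $n$ and each $x\in F$ there are two such words
whose first distinct digits differ by $1$.
\item[(c)] We have $I_0\subset Y\subset I^\circ$, and for each $x\in I_0$
there is $a\in D'$ with $T_ax\in Y$.
\end{itemize}
\end{lemma}

\begin{proof}
If $a\in D$ is nearest to $\be x$, then
$|T_ax|\le\max\{\frac12,\,h-\be(h-|x|)\}$, which gives (a).

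Each $x\in I^\circ$ has uncountably many expansions \cite{EJK, Ba},
while the improper ones are eventually constant. So $x$ has two proper
expansions. If $a<a'$ are their first distinct digits, then the digit
$a+1$ also leaves a remainder in $I^\circ$ at that place. The two
resulting words serve a neighbourhood of $x$, and (b) follows from (a)
by compactness.

In (c) take $a\in D'$ nearest to $\be x$. If $m=1$, then
$y_0=\be/2<h$, because $\be(\be-1)<1$. If $m\ge2$, then
$\be<G_m\le m$ and $y_0=\frac12$.
\end{proof}

All bases below are less than $G_m$, and $J$ always denotes a compact
interval with $I_0\subset J\subset I^\circ$. For $x\in I^\circ$ let
$K(x)$ be the closure of the set of all points $T_ux\in I^\circ$, where
$u$ is a word over $D$.

\begin{lemma}\label{lem:porous}
\begin{itemize}
\item[(a)] If $K(x)\ne I$, then $K(x)$ is porous: there is $c>0$ such
that each interval $Q\subset I$ contains an interval of length $c|Q|$
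disjoint from $K(x)$. In particular, $K(x)$ has Lebesgue measure zero.
\item[(b)] If $K(x)=I$ for all $x\in I_0$, then the same holds for all
$x\in I^\circ$, and $\be$ is universal.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If an open interval $U\subset I$ misses $K(x)$, then so do all
$f_u(U)$. By expanding the midpoint of $Q$ we find $u$ with
$f_u(I)\subset Q$ and $|f_u(I)|\ge|Q|/(2\be)$. The last claim follows
from the Lebesgue density theorem.

(b) The first claim follows from Lemma~\ref{lem:basic}~(a). So from any
point of $I^\circ$ we can reach $f_v(I^\circ)$, for a given word $v$,
then use the digits of $v$, and find ourselves in $I^\circ$ again. It
remains to do this for all words $v$ in turn.
\end{proof}

\begin{Def}
We call $\be$ {\em free} if there are $J$, $n\ge1$, and for each
$x\in J$ two words $u^0(x),u^1(x)\in D^n$ with the following
properties. Both {\em moves} $x\mapsto T_{u^i(x)}x$ map $J$ into
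itself, and for each $x\in J$ and $M\ge1$ the $2^M$ sequences of $M$
moves take $x$ to $2^M$ distinct points.
\end{Def}

The next proof builds a long chain of close points by adding up small
differences, an idea which goes back to \cite{Dr, EJK2}. Making blocks
of many different lengths act on one and the same scale is a
combinatorial relative of the multiscale arguments for self-similar
measures, see, e.g., \cite{KK}.

\begin{prop}\label{prop:free}
If $\be$ is free, then $K(x)=I$ for all $x\in I^\circ$, and $\be$ is
universal.
\end{prop}

\begin{proof}
Fix $x\in J$. By Lemma~\ref{lem:porous}, it is enough to show that
$K(x)$ is not porous. Put $\al=\be^n$ and $B=\lceil2\al\rceil$. Say that
a point $y$ of a finite set $F\subset\R$ {\em sees the scale}
$j\in\mathbb Z$ if $\al^{-j-1}<|y-y'|\le\al^{-j}$ for some $y'\in F$.

We claim that at most $B^k$ points of $F$ see at most $k$ scales.
Discarding the other points, we may assume that all points of $F$ do.
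The case $k=0$ is clear. Otherwise let $\Delta>0$ be the diameter of
$F$, and cut $F$ into $B$ pieces of diameter at most $\Delta/(2\al)$.
Each point is at distance at least $\Delta/2$ from some point of $F$,
and the corresponding scale is not seen within its own piece. The
claim follows by induction on $k$.

Now make the moves at random, independently and with equal
probabilities, starting at $x$. Time will be counted in moves. Given
the past, a block of $M$ moves has $2^M$ equally likely endpoints. We
say that the block sees a scale if its actual endpoint sees it in the
set of these $2^M$ points. Put $c=\log2/(2\log B)$. By the claim, the
block sees more than $cM$ scales with probability at least
$1-2^{-M/2}$. All scales are bounded below, since $J$ is bounded. Hence
for large $M$ the expected number of scales $j\ge cM/2$ seen by the
block is at least $cM/6$. The scales are also bounded above by a number
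$L(M)$, since there are only finitely many possible differences of
endpoints.

Let $k$ be large. Choose $t_0\ge0$ with
$k\al^{-t_0}<\operatorname{dist}(J,\partial I)$, and then large integers
$M_1<\dots<M_k$ with
\begin{equation}\label{eq:levels}
cM_1/2\ge t_0,\qquad cM_{i+1}/2>L(M_i)+M_i.
\end{equation}
Let $S\ge\max_iL(M_i)$ be a common multiple of the $M_i$. Consider the
triples $(i,s,j)$ such that $1\le s\le S/M_i$ and the block occupying
the time interval $((s-1)M_i,sM_i]$ sees the scale $j\ge cM_i/2$. Their
expected number is at least $kcS/6$, and $1\le sM_i+j\le2S$ for each of
them. So there are a sequence of moves and a time $t$ such that
$sM_i+j=t$ for at least $kc/12$ triples.

The blocks of these triples are pairwise disjoint and end by the time
$t-t_0$. Indeed, triples with the same $i$ have different $s$, and a
block with index $i$ lies in $(t-L(M_i)-M_i,\ t-cM_i/2]$, so
(\ref{eq:levels}) applies. Let $u$ be the word read in the first
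$t-t_0$ moves, and put $\eta=\al^{-t_0}$. In each of our blocks, the
digits of $u$ can be replaced by other digits from $D$ so that $T_ux$
changes by an amount whose modulus lies in $(\eta/\al,\eta]$. As the
blocks are disjoint, these changes add up.

Choose $k'=\lceil kc/24\rceil\le k$ changes of the same sign and make
them one after another. By the choice of $t_0$, all the points obtained
lie in $I^\circ$, and therefore in $K(x)$. They span an interval of
length at least $k'\eta/\al$ and leave no gap in it longer than $\eta$.
Since $k$ is arbitrary, $K(x)$ is not porous.
\end{proof}

\begin{cor}\label{cor:nonint}
If $\be$ is separated, or is not an algebraic integer, then it is free
and hence universal.
\end{cor}

\begin{proof}
Take the words of Lemma~\ref{lem:basic}~(b) with $F=J=I_0$. If two
sequences of $M$ moves led to the same point, then $\be$ would be a root
of a monic polynomial with coefficients in $\{0,\pm1,\dots,\pm m\}$.
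\end{proof}

For algebraic integers we tell expansions apart by evaluating them at
a conjugate, as is done in \cite{EK, AK} for expansions of $0$ with
signed digits. Here this has to be achieved for every $x$.

\begin{Def}
Let $0<|z|<1$. A point $x\in I^\circ$ is {\em $(\be,z)$-rigid} if the
sum $\chi=\sum_{k\ge0}x_kz^k$ is the same for all proper expansions of
$x$.
\end{Def}

Since $\e_k=\be x_{k-1}-x_k$, we have
\begin{equation}\label{eq:psi}
\sum_{k\ge1}\e_kz^k=x+(\be z-1)\chi.
\end{equation}
So for $z\ne1/\be$ rigidity means that $\sum\e_kz^k$ is the same for
all proper expansions of $x$. If $x$ is rigid, then so is every
$T_ux\in I^\circ$. Furthermore, $x$ is rigid if and only if
\[
\Bigl|\sum_{k<l}(x_k-x_k')z^k\Bigr|\le\frac{2h|z|^l}{1-|z|}
\]
for all $l$ and any two words of length $l$ whose remainders $x_k,x_k'$,
$k\le l$, lie in $I^\circ$. The latter requirement on the words is open
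in $(\be,x)$. Hence rigidity is a closed condition on the triple
$(\be,z,x)$, as long as $0<|z|<1$ and $x\in I_\be^\circ$.

\begin{lemma}\label{lem:conj}
Let $\be$ be algebraic, with a conjugate $p\ne\be$ such that $|p|>1$.
If no point of $J$ is $(\be,1/p)$-rigid, then $\be$ is free.
\end{lemma}

\begin{proof}
Put $z=1/p$. By (\ref{eq:psi}), for each $x\in J$ there are words $u,v$
of some common length $l$ with $T_ux,T_vx\in I^\circ$ and
\begin{equation}\label{eq:apart}
\Bigl|\sum_{k\le l}(u_k-v_k)z^k\Bigr|>m\sum_{k>l}|z|^k.
\end{equation}
These words serve a neighbourhood of $x$, and (\ref{eq:apart}) persists
if we extend them by any words of equal length. By compactness and
Lemma~\ref{lem:basic}~(a), we may assume that $l$ is independent of $x$
and that $T_ux,T_vx\in J$. Take them as the moves. The words read along
two different sequences of $M$ moves then have different values at
$1/p$, and therefore at $1/\be$.
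\end{proof}

\begin{lemma}\label{lem:norigid}
If $\be$ is free and $0<|z|<1$, then there are no $(\be,z)$-rigid
points.
\end{lemma}

\begin{proof}
Suppose there is one. By Proposition~\ref{prop:free}, the rigid points
are dense, so all points of $I^\circ$ are rigid and $\chi$ is a function
on $I^\circ$. It is continuous, since points close to $x$ have proper
expansions with an arbitrarily long prefix in common with a given
proper expansion of $x$.

Let $k\ge1$, let $x$ and $x+\be^{-k}$ lie in $I_0$, and let $y$ be their
midpoint. By Lemma~\ref{lem:basic}, there are $v\in D^{k-1}$ and
$a\in D'$ with $T_{va}y\in Y$. The words $v(a-\frac12)$ and
$v(a+\frac12)$ take $x$ and $x+\be^{-k}$, respectively, to this same
point. Hence
\begin{equation}\label{eq:incr}
\chi(x+\be^{-k})-\chi(x)=\be^{-k}g_k,\qquad
g_k=\sum_{j=0}^{k-1}(\be z)^j.
\end{equation}
Let $x<x'$ be in $I_0$. Summing (\ref{eq:incr}) over
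$\lfloor(x'-x)\be^k\rfloor$ consecutive steps and letting $k\to\infty$,
we see that $g_k$ tends to a limit $g$ and that
$\chi(x')-\chi(x)=g(x'-x)$. Now (\ref{eq:incr}) gives $g_k=g$ for all
$k$, which is impossible for $z\ne0$.
\end{proof}

By closedness, this lemma will take care of the conjugates which stay
away from the unit circle. For the others we need the following result.
We write $b\cdot\e=\sum b_k\e_k$ and $\|b\|_1=\sum|b_k|$, and $\|b\|$ is
the Euclidean norm.

\begin{prop}\label{prop:steer}
Let $\be_0\in(1,G_m)$ be separated. There are integers $r\ge1$ and
$N\ge20$, a neighbourhood $\mathcal U\subset(1,G_m)$ of $\be_0$ and a
compact interval $J\supset I_0$ with the following property. For each
$\be\in\mathcal U$ we have $J\subset I_\be^\circ$, and for all $x\in J$
and $b\in\R^N$ there is $\e\in D^N$ such that $T_\e x\in J$ (in base
$\be$) and
\begin{equation}\label{eq:steer}
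b\cdot\e\ge\frac1{2r}\|b\|_1-\frac1{100r}\sqrt N\,\|b\|.
\end{equation}
\end{prop}

We postpone the proof to Section~\ref{sec:steer}. Note that, by
concatenation and the Cauchy--Schwarz inequality, the conclusion
remains true with any multiple of $N$ in place of $N$. In the next two
lemmas $r,N,\mathcal U$ and $J$ are as in the proposition.

\begin{lemma}\label{lem:near}
If $\be\in\mathcal U$, $z\ne1/\be$ and $\frac12\le|z|^N<1$, then no point
of $J$ is $(\be,z)$-rigid.
\end{lemma}

\begin{proof}
Let $|w|=1$, $\theta=\arg z$, $b_k=\re(wz^k)$ and
$c_k=\re(we^{ik\theta})$, where $1\le k\le N$. We have
$c_k=2\cos(j\theta)c_{k+j}-c_{k+2j}$. For each $k$ there are at least
$N/5$ nonzero integers $j$ with $1\le k+2j\le N$. Summing over them, we
get $\frac N5|c_k|\le3\|c\|_1$. Hence
$\sqrt N\|b\|\le15\|c\|_1\le30\|b\|_1$, and (\ref{eq:steer}) provides for
each $x\in J$ a word $\e$ with
\begin{equation}\label{eq:push}
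T_\e x\in J,\qquad
\re\Bigl(w\sum_{k=1}^N\e_kz^k\Bigr)\ge\frac{\|b\|_1}{5r}\ge0.
\end{equation}

Suppose the set $F$ of rigid points of $J$ is not empty. For $x\in F$
let $\psi(x)$ be the common value of (\ref{eq:psi}), and put
$R=\sup_F|\psi|<\infty$. If $x\in F$ and $T_\e x\in J$, then
$T_\e x\in F$ and
\[
\psi(x)=\sum_{k=1}^N\e_kz^k+z^N\psi(T_\e x).
\]
Choose $w$ with $w\psi(x)=-|\psi(x)|$, and $\e$ as in (\ref{eq:push}).
Multiplying by $w$ and taking real parts, we obtain
$|\psi(x)|\le|z|^NR$. Thus $R=0$, and $\sum_{k\le N}\e_kz^k=0$ whenever
$x\in F$ and $T_\e x\in J$. This contradicts (\ref{eq:push}) for any $w$
with $b_1\ne0$.
\end{proof}

For a Salem number the number of remainders at time $n$ grows only
polynomially, so Proposition~\ref{prop:free} is of no use. Instead we
show that the remainders are as numerous as Garsia's separation bound
\cite{G} allows.

\begin{lemma}\label{lem:salem}
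Every Salem number $\be\in\mathcal U$ is universal.
\end{lemma}

\begin{proof}
The conjugates of $\be$ are $\be^{\pm1}$ and $p_j^{\pm1}$, where
$p_j=e^{2\pi i\theta_j}$, $1\le j\le g$, and $1,\theta_1,\dots,\theta_g$
are linearly independent over $\mathbb Q$ (see
\cite[Chapter~III]{Sa2}). For a word $\e$ put
\[
V(\e)=\Bigl(\sum_k\e_kp_j^{-k}\Bigr)_{j=1}^g\in\mathbb C^g.
\]
If $w\in\mathbb C^g$ is a unit vector, then
$\re\langle V(\e),w\rangle=b\cdot\e$ with
$b_k=\re\sum_j\overline{w_j}p_j^{-k}$. By Weyl's theorem, the averages of
$b_k^2$ and $|b_k|$ over $1\le k\le M$ tend, uniformly in $w$, to
$\mathbb EZ^2$ and $\mathbb E|Z|$. Here $Z=\sum_j|w_j|\cos\phi_j$, and the
$\phi_j$ are independent uniform angles. We have $\mathbb EZ^2=\frac12$
and $\mathbb EZ^4\le\frac34$, whence $\mathbb E|Z|\ge1/\sqrt6>0.4$ by
H\"older's inequality. Therefore (\ref{eq:steer}) shows that some large
multiple $M$ of $N$ has this property: for each $x\in J$ and each unit
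vector $w$ there is $\e\in D^M$ with
\[
T_\e x\in J,\qquad
\re\langle V(\e),w\rangle\ge M\Bigl(\frac{0.4}{2r}-\frac1{100r}\Bigr)\ge1.
\]

Fix $x\in J$ and a target $v\in\mathbb C^g$. We build a word $u$ from
blocks of length $M$, keeping $T_ux\in J$. Let $E=v-V(u)$ be the current
error. The next block $\e$ adds to $V(u)$ a vector $\Delta$ which is the
image of $V(\e)$ under a unitary map depending only on the length of $u$.
So $\|\Delta\|\le\Lambda:=mM\sqrt g$, and we can ensure that
$\re\langle\Delta,E\rangle\ge\|E\|$. If $\|E\|\ge\Lambda^2$, then
\[
\|E-\Delta\|^2\le\|E\|^2-2\|E\|+\Lambda^2\le\bigl(\|E\|-\tfrac12\bigr)^2.
\]
Consequently, for each $v$ with $\|v\|\le s/2$ there is $u\in D^{sM}$
such that $T_ux\in J$ and $\|V(u)-v\|\le\Lambda^2+\Lambda$. Comparing
volumes, we find at least $c_1s^{2g}$ words $u\in D^{sM}$ with $T_ux\in J$
and pairwise distinct $V(u)$. Here and below $c_1,c_2>0$ do not depend
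on $s$.

For two such words, $d=T_ux-T_{u'}x$ is a nonzero element of
$\mathbb Z[\be]$. Its conjugate corresponding to $1/\be$ is bounded, and
the $2g$ conjugates corresponding to $p_j^{\pm1}$ are at most $msM$ in
modulus. Since the norm of $d$ is a nonzero integer,
$|d|\ge c_2s^{-2g}$. It follows that the $c_2s^{-2g}$-neighbourhood of
$K(x)$ has measure at least $c_1c_2$ for every $s$. So $K(x)$ has
positive measure, and Lemma~\ref{lem:porous} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N,\mathcal U$ and $J$ from Proposition~\ref{prop:steer}. By
Corollary~\ref{cor:nonint}, $\be_0$ is free and universal, so it is not a
Pisot number. The set of Pisot numbers being closed \cite{Sa}, we may
shrink $\mathcal U$ so that it contains none of them. By
Lemma~\ref{lem:norigid} and the closedness of rigidity, we may shrink
it further so that for $\be\in\mathcal U$ no point of $J$ is
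$(\be,z)$-rigid with $z$ in the compact set
\[
\Bigl\{z:\ \frac1{m+1}\le|z|\le2^{-1/N}\Bigr\}.
\]

Let $\be\in\mathcal U$. In view of Corollary~\ref{cor:nonint} and
Lemma~\ref{lem:salem}, we may assume that $\be$ is an algebraic integer
which is neither a Pisot nor a Salem number. Then it has a conjugate
$p\ne\be$ with $|p|>1$. Put $z=1/p$. We claim that no point of $J$ is
$(\be,z)$-rigid. If $z$ lies in the compact set above, this holds by the
choice of $\mathcal U$. If $|z|>2^{-1/N}$, it is Lemma~\ref{lem:near}. If
$|z|<\frac1{m+1}$, then distinct sequences of digits give distinct sums
$\sum\e_kz^k$, while each point of $J$ has two proper expansions. Hence
$\be$ is free by Lemma~\ref{lem:conj}, and universal by
Proposition~\ref{prop:free}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:closure} and~\ref{cor:PS}]
The elements of $E_m$ are algebraic integers by
Corollary~\ref{cor:nonint}. By Theorem~\ref{thm:main}, the closure of
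$E_m$ contains no separated base from $(1,G_m)$, so it has dimension
zero by \cite[Theorem~1.8]{H}.

If $m=1$, then $2T_u0\in A(\be)$ for every nonempty word $u$. So for a
universal $\be$ the closure of $A(\be)$ contains $[-2h,2h]$, where
$2h>1$. Since $\be A(\be)\pm1\subset A(\be)$, if this closure contains
$[-s,s]$ with $s\ge1$, then it contains $[-\be s-1,\be s+1]$. Hence it is
all of $\R$.
\end{proof}

\section{Steering the digits of an arbitrary point}\label{sec:steer}

In this section we prove Proposition~\ref{prop:steer}. Until its last
paragraph, $\be=\be_0$ is a fixed separated base.

The plan is as follows. Lemma~\ref{lem:basic}~(c) allows us to push
every $r$th digit up or down at will, and we do so according to the
sign of $b_k$. The other digits then have to restore the value of $x$,
and they might cancel the gain. We will show that they can be chosen
almost orthogonal to $b$. This is easy for a typical point, and
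Shmerkin's theorem lets us pass from a typical point to every point.

Here is the form in which we need that theorem
(\cite[Theorem~1.11 and Lemma~1.7]{Sh}, for a one-point dynamical
system). Let $0<\lambda<1$, let $Z_0,Z_1,\dots$ be independent copies of a
random variable taking finitely many real values, with probabilities
$\pi_i<1$, and let $\mu$ be the law of $\sum_{k\ge0}\lambda^kZ_k$. Suppose
that, for some $R$ and infinitely many $S$, different values of
$(Z_0,\dots,Z_{S-1})$ give sums $\sum_{k<S}\lambda^kZ_k$ which differ by
at least $\lambda^{RS}$. Then for each $q>1$ the $L^q$ dimension of $\mu$
is
\[
D_q=\min\Bigl\{1,\frac{\log\sum_i\pi_i^q}{(q-1)\log\lambda}\Bigr\},
\]
and for $s<D_q$ we have $\mu([y-\rho,y+\rho])\le\rho^{(1-1/q)s}$ for all
small $\rho$, uniformly in $y\in\R$.

\begin{lemma}\label{lem:frostman}
Let $W\subset\R^L$ be a finite set of words, any two of which differ by a
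vector with entries in $\{0,\pm1,\dots,\pm m\}$. Let $\pi$ be a
probability measure on $W$ with $\pi(u)\le\be^{-L}$ for all $u$. Then for
all large $S$ and all $y\in\R$,
\[
\pi^S\{u\in W^S:T_uy\in I\}\le e^S\be^{-LS}.
\]
\end{lemma}

\begin{proof}
Apply the above with $\lambda=\be^{-L}$ to the variable
$\sum_{k\le L}u_k\be^{-k}$. The separation hypothesis holds because
$\be$ is separated, and $D_q=1$ for all $q$ because
$\sum\pi(u)^q\le\lambda^{q-1}$. So
$\mu([y-\rho,y+\rho])\le\rho^{1-o(1)}$ uniformly in $y$. If $T_uy\in I$,
then all sequences in $W^{\mathbb N}$ which begin with $u$ represent
numbers within $O(\lambda^S)$ of $y$, and the claim follows.
\end{proof}

Fix $t>0$ such that $J=[-y_0-t,y_0+t]\subset I^\circ$. Then fix $r$ so
large that Lemma~\ref{lem:basic}~(b) holds for $F=J$ and $n=r-1$, and
that $\al=\be^r$ satisfies
\begin{equation}\label{eq:r}
\frac{|J|}{\al-1}<t.
\end{equation}
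The elements of $\A=D^{r-1}\times D'$ will be called {\em letters}, and
$|u|$ will denote the number of letters of a word $u$ over $\A$. We have
$\A=-\A$. By Lemma~\ref{lem:basic}~(b) and~(c),
\begin{equation}\label{eq:two}
\text{for each $y\in J$ there are two letters $a$ with $T_ay\in Y$.}
\end{equation}

We begin with a typical point.

\begin{lemma}\label{lem:typical}
To almost every $y\in J$ one can assign, measurably, words
$\xi_n(y)\in\A^n$, $n\ge1$, such that $T_{\xi_n(y)}y\in J$ and, for each
$\de>0$,
\[
\sup_{b\in\R^{rn}}
\operatorname{Leb}\bigl\{y\in J:|b\cdot\xi_n(y)|>\de\sqrt n\,\|b\|\bigr\}
\to0\qquad(n\to\infty).
\]
\end{lemma}

\begin{proof}
Call a nonempty word $u$ over $\A$ {\em regular} if $f_v(J)\subset J$ for
each suffix $v$ of $u$ made of whole letters, including $u$ itself.
Every interval $Q\subset J$ contains an interval $f_u(J)$ of length at
least $|Q|/(2\al)$ with $u$ regular. Indeed, let $k$ be the least integer
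with $|J|\al^{-k}\le|Q|/2$. By (\ref{eq:two}), there is $u\in\A^k$ which
takes the midpoint of $Q$ into $Y$ after each letter. Then $f_u(J)$
contains this midpoint, so it lies in $Q$. For any other nonempty suffix
$v$, the interval $f_v(J)$ meets $Y$ and is shorter than $t$, so it lies
in $J$.

Remove such an interval from the right half of $J$, then from each of
the two remaining pieces, and so on. At stage $s\ge0$ we remove at most
$2^s$ intervals, of total length at most $\vartheta^s|J|$, where
$\vartheta=1-\frac1{2\al}$. Together with their mirror images, they give
a set $\mathcal R=-\mathcal R$ of regular words such that the intervals
$f_u(J)$, $u\in\mathcal R$, tile $J$ up to a null set. Treating the words
of stage $s$ with $|u|\le s^2$ and with $|u|>s^2$ separately, we get
\begin{equation}\label{eq:mean}
\sum_{u\in\mathcal R}|u|\al^{-|u|}\le
2\sum_{s\ge0}\Bigl(s^2\vartheta^s+2^s\max_{k>s^2}k\al^{-k}\Bigr)<\infty.
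\end{equation}

Iterating the map which equals $T_u$ on $f_u(J)$, we assign to almost
every $y\in J$ a sequence $U_1,U_2,\dots$ of words from $\mathcal R$. Let
$\xi_n(y)$ consist of the first $n$ letters of $U_1U_2\dots$. Then
$T_{\xi_n(y)}y\in J$ by regularity. If $y$ is uniformly distributed, the
$U_i$ are independent and $\mathbb P(U_i=u)=\al^{-|u|}$. In particular,
once the $U_i$ are known up to sign, their signs are independent and
symmetric. By the Cauchy--Schwarz inequality within each $U_i$, the
corresponding conditional expectation of $(b\cdot\xi_n)^2$ is at most
\[
\frac{m^2r}4\,\|b\|^2\max_{i\le n}|U_i|.
\]
By (\ref{eq:mean}), $\frac1n\max_{i\le n}|U_i|\to0$ in probability.
Chebyshev's inequality finishes the proof.
\end{proof}

Next we add a little branching to these words. Put $c_0=t/|J|$; it
matters that this constant does not depend on $n$.

\begin{lemma}\label{lem:blocks}
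Let $0<\de<1$ and $l=\lfloor\de^2n\rfloor$. For all large $n$ there is a
probability measure $\pi_n$ on $\A^n$ such that
\begin{itemize}
\item[(a)] $\pi_n\{u:T_uy\in J\}\ge c_0\al^{-n}$ for every $y\in J$;
\item[(b)] $\pi_n(u)\le2^{-l}\al^{-n}$ for every $u$;
\item[(c)] $\sup_b\pi_n\{u:|b\cdot u|>m\de\sqrt{rn}\,\|b\|\}\to0$ as
$n\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut $J$ into cells whose lengths lie between $t\al^{-l}/2$ and
$t\al^{-l}$. For each cell, use (\ref{eq:two}) to fix $2^l$ words in
$\A^l$ which take its left endpoint into $Y$. Each of them maps the cell
onto a subinterval of $J$ of length at least $t/2$.

Let $\zeta$ be uniformly distributed in $J$, and let $v$ be chosen
uniformly among the $2^l$ words of the cell of $\zeta$. Append to $v$ the
word $\xi_{n-l-1}(T_v\zeta)$, and then one more letter, so that the
resulting word $u\in\A^n$ satisfies $T_u\zeta\in Y$. Let $\pi_n$ be the law
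of $u$.

If $|y-\zeta|\le t\al^{-n}$, then $T_uy\in J$, which gives (a). A given
word $u$ can only occur when $\zeta\in f_u(Y)$, and then with conditional
probability at most $2^{-l}$, which gives (b). Finally, $v$ and the last
letter contribute at most $\frac m2\sqrt{r(l+1)}\,\|b\|$ to
$|b\cdot u|$, and the density of $T_v\zeta$ is at most $2/t$. So (c)
follows from Lemma~\ref{lem:typical}.
\end{proof}

Now we pass to every point. The device of leaving out a periodic set of
terms of a random series is borrowed from the theory of Bernoulli
convolutions, see, e.g., \cite{PS2}.

\begin{lemma}\label{lem:orth}
For each $\de\in(0,1)$ there are arbitrarily large $H$ with the following
property. For all $y\in J$ and $b\in\R^{rH}$ there is $u\in\A^H$ such that
\[
T_uy\in J,\qquad |b\cdot u|\le2m\de\sqrt{rH}\,\|b\|.
\]
\end{lemma}

\begin{proof}
Choose an integer $k$ with $2^{\de^2(k-1)}>\al$, and then $\tau\in(0,1)$
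with
\begin{equation}\label{eq:tau}
2e\,\tau^{\de^2}<c_0^k.
\end{equation}
Fix $n$ so large that $2^{l(k-1)}\ge\al^n$ and that the supremum in
Lemma~\ref{lem:blocks}~(c) is at most $\tau$. We will show that $H=nkS$
will do for all large $S$.

Let $u$ be a concatenation of $kS$ independent blocks $u^{(j)}$ with law
$\pi_n$, and split $b$ into the corresponding pieces $b^{(j)}$. Applying
Lemma~\ref{lem:blocks}~(a) block by block, we get
\begin{equation}\label{eq:lower}
\mathbb P(T_uy\in J)\ge c_0^{kS}\al^{-H}.
\end{equation}

Divide the blocks into $k$ classes according to the residue of $j$
modulo $k$, and fix one class. Replacing its blocks by zeros, we obtain a
word $u'$ which is a concatenation of $S$ independent, identically
distributed words of $L=rnk$ digits. By Lemma~\ref{lem:blocks}~(b), their
atoms have mass at most
\[
(2^{-l}\al^{-n})^{k-1}\le\al^{-nk}=\be^{-L}.
\]
Furthermore, $T_uy=T_{u'}y'$, where $y'$ depends only on $y$ and on the
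blocks of our class. So Lemma~\ref{lem:frostman} shows that, for all $S$
beyond a bound independent of $y$ and $b$,
\begin{equation}\label{eq:upper}
\mathbb P\bigl(T_uy\in J\ \big|\ \text{the blocks of a given class}\bigr)
\le e^S\al^{-H}.
\end{equation}

Call the $j$th block {\em bad} if
$|b^{(j)}\cdot u^{(j)}|>m\de\sqrt{rn}\,\|b^{(j)}\|$. If at least $\de^2kS$
blocks are bad, then some class contains at least $\de^2S$ of them. For a
given class this has probability at most $2^S\tau^{\de^2S}$. By
(\ref{eq:upper}),
\[
\mathbb P\bigl(T_uy\in J\ \text{and at least $\de^2kS$ blocks are bad}\bigr)
\le k\bigl(2e\,\tau^{\de^2}\bigr)^S\al^{-H}.
\]
In view of (\ref{eq:tau}), for large $S$ this is less than the right-hand
side of (\ref{eq:lower}). Hence there is a word $u$ with $T_uy\in J$ and
fewer than $\de^2kS$ bad blocks. By the Cauchy--Schwarz inequality, its
bad blocks contribute at most $\frac m2\sqrt{\de^2rH}\,\|b\|$ to
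$|b\cdot u|$, and the others at most
$m\de\sqrt{rn}\sum_j\|b^{(j)}\|\le m\de\sqrt{rH}\,\|b\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:steer}]
Take $\de=1/(400mr)$, a large $H$ from Lemma~\ref{lem:orth}, and
$N=rH+3r$. Let $x\in J$ and $b\in\R^N$. The $r$ progressions
\[
k_j=r+i+rj\quad(1\le j\le H),\qquad i=0,\dots,r-1,
\]
cover all but $3r$ of the indices $1,\dots,N$. Choose $i$ for which
\[
\sum_{j=1}^H|b_{k_j}|\ge\frac1r\bigl(\|b\|_1-\sqrt{3r}\,\|b\|\bigr),
\]
and choose $\si_j=\pm\frac12$ with $\si_jb_{k_j}\ge0$.

The word $\e$ will have three parts. The first is a word of $r+i$ digits
which takes $x$ to a point $x'\in I_0$; it exists by the choice of $r$. By
(\ref{eq:r}), the point
\[
y=x'-\sum_{j=1}^H\si_j\al^{-j}
\]
lies in $J$. Apply Lemma~\ref{lem:orth} to $y$ and to the next $rH$
entries of $b$, and add $\si_j$ to the last digit of the $j$th letter of
the resulting word $u$. This is a word over $D$, and it takes $x'$ to
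$T_uy\in J$. It is the second part of $\e$. The third is a word of $2r-i$
digits which takes $T_uy$ into $I_0$.

The first and third parts have $3r$ digits in total, so
\begin{align*}
b\cdot\e&\ge\frac12\sum_{j=1}^H|b_{k_j}|-2m\de\sqrt{rH}\,\|b\|
-\frac m2\sqrt{3r}\,\|b\|\\
&\ge\frac1{2r}\|b\|_1-\Bigl(\frac{\sqrt N}{200r}+m\sqrt{3r}\Bigr)\|b\|.
\end{align*}
This gives (\ref{eq:steer}) if $H$ is large enough.

So far we have worked in base $\be_0$, and we have obtained
$T_\e x\in I_0$. Inequality (\ref{eq:steer}) does not involve the base.
There are finitely many words in $D^N$, each $T_\e x$ is continuous in
$(\be,x)$, and $I_0$ lies in the interior of $J$. Hence for all $\be$
close enough to $\be_0$ the same words satisfy $T_\e x\in J$, and also
$J\subset I_\be^\circ$.
\end{proof}

\section{Concluding remarks and an open problem}\label{sec:final}

\begin{rmk}
Apart from the absence of exact overlaps, the separation of $\be_0$ was
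used only in Lemma~\ref{lem:frostman}. If that lemma holds for all
transcendental bases, then our proof shows that the closure of $E_m$ is
countable. The recent solutions of the exact overlaps conjecture
\cite{OAI, KK} determine the Hausdorff dimension of the measures in
question. We need a bound at every point, which is a stronger
statement.
\end{rmk}

\begin{rmk}
The equality $L_m(\be)=0$ means that the remainders of each interior
point meet a given subinterval of $I$ at {\em all} sufficiently large
times. Universality requires this at {\em some} time, and the pigeonhole
argument in Proposition~\ref{prop:free} gives no control over which one.
This is why Theorem~\ref{thm:main} does not establish Komornik's
conjecture near $\be_0$.
\end{rmk}

\medskip\noindent
{\bf Open problem.} The arguments of Section~\ref{sec:proof} show that a
non-Pisot element of $E_m$ is either a Salem number, or has a conjugate
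$p\ne\be$ outside the unit circle for which some point is
$(\be,1/p)$-rigid. Can such a base exist for odd $m$? A first step would
be to decide whether the Pisot numbers below the golden ratio are
isolated points of $E_1$. They are not separated, so
Theorem~\ref{thm:main} does not apply to them.

\end{document}
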